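\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\id}{id}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title{The complexity of normal rulings and of the HOMFLY-PT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-complete to decide whether the front of a Legendrian knot
has a normal ruling, for every choice of grading. Assuming the Exponential Time
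Hypothesis, the problem cannot be solved in time $2^{o(\sqrt c\,\log c)}$ for
fronts with $c$ crossings. The same lower bound follows for computing the
HOMFLY-PT and Kauffman polynomials of a knot, and even their degrees in the
framing variable. Thus the exponent in Burton's algorithm for the HOMFLY-PT
polynomial is optimal up to a constant factor. The proof encodes Boolean formulas
in subwords of positive braids, and uses a Bene\v{s} network to carry about
$d\log d$ bits on $2d$ strands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Normal rulings are decompositions of the front of a Legendrian knot into pairs of
paths. They were introduced by Chekanov--Pushkar' \cite{CP} and Fuchs \cite{Fuchs},
and their existence answers several other questions. A knot has a normal ruling
exactly when its Chekanov--Eliashberg algebra has an augmentation
\cite{Fuchs,FI,Sabloff,Leverson}. By Rutherford \cite{Rutherford}, rulings also
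detect when the upper bounds on the Thurston--Bennequin number coming from the
HOMFLY-PT and Kauffman polynomials are attained. A proposed ruling is easy to
check. We ask how hard it is to decide whether one exists.

This is related to a gap in the known complexity of knot polynomials.
Jaeger--Vertigan--Welsh \cite{JVW} showed that the Jones polynomial is \#P-hard to
compute, and hence so are the HOMFLY-PT and Kauffman polynomials. For a diagram
with $c$ crossings, the Jones polynomial can nevertheless be computed in time
$2^{O(\sqrt c)}$ \cite{SII}. Following work of Makowsky--Mari\~no \cite{MM}, Burton
\cite{Burton} found an algorithm for the HOMFLY-PT polynomial with running time
\begin{equation}\label{eq:burton}
2^{O(k\log k)}\,c^{O(1)}\quad\text{for diagrams of treewidth $k$,}
\qquad\text{and}\qquad 2^{O(\sqrt c\,\log c)}\quad\text{in general.}
\end{equation}
To our knowledge it has remained open whether the logarithms in \eqref{eq:burton}
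can be removed. A hardness proof that passes through the Jones polynomial cannot
show that they are needed.

\subsection{Main results}
For an integer $\rho\geq0$ we consider $\rho$-graded normal rulings; see
Definition~\ref{dfn:ruling}. A $0$-graded ruling is $\rho$-graded for every $\rho$,
and every ruling is $1$-graded. The \emph{width} of a front is the largest number
of strands on a generic vertical line. All our results come from one construction.

\begin{theorem}\label{thm:main}
There is a polynomial time algorithm that turns a $3$-CNF formula $\varphi$ with
$N\geq2$ clauses into the front $D_\varphi$ of a Legendrian knot of rotation number
zero, with the following properties.
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $D_\varphi$ has a $0$-graded normal ruling.
\item If $\varphi$ is not satisfiable, then $D_\varphi$ has no normal ruling.
\item The front $D_\varphi$ has $O(N^2/\log^2N)$ crossings, $O(N)$ cusps, and width
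$O(N/\log N)$.
\end{enumerate}
\end{theorem}

The Exponential Time Hypothesis (ETH) asserts that for some $\varepsilon>0$, no
algorithm solves $3$-SAT on $n$ variables in time $O(2^{\varepsilon n})$.

\begin{theorem}\label{thm:rulings}
Fix $\rho\geq0$. It is NP-complete to decide whether the front of a Legendrian knot
of rotation number zero has a $\rho$-graded normal ruling. Assuming ETH, for fronts
of width $w$ with $c$ crossings and cusps in total, this cannot be decided in time
$2^{o(\sqrt c\,\log c)}$, nor in time $2^{o(w\log w)}c^{O(1)}$.
\end{theorem}

Let $P_K(a,z)$ and $F_K(a,z)$ denote the HOMFLY-PT and Kauffman polynomials of a
knot $K$.

\begin{theorem}\label{thm:polynomials}
Computing $\deg_aP_K$ from a diagram of $K$ is NP-hard, and so is computing
$\deg_aF_K$. Assuming ETH, for diagrams with $c$ crossings and treewidth $k$,
neither number can be computed in time $2^{o(\sqrt c\,\log c)}$, nor in time
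$2^{o(k\log k)}c^{O(1)}$.
\end{theorem}

Under ETH, both exponents in \eqref{eq:burton} are therefore optimal up to constant
factors, and the HOMFLY-PT polynomial takes strictly longer to compute than the
Jones polynomial.

\begin{remark}
The bound in terms of $w$ in Theorem~\ref{thm:rulings} is optimal for every $\rho$,
since one can sweep across the front and store the set of reachable matchings of
the strands. The bound in terms of $c$ is optimal for $\rho=2$, by
\eqref{eq:burton} and Theorem~\ref{thm:rutherford}. We do not prove matching upper
bounds in terms of $c$ for the other gradings, or for the Kauffman polynomial.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Rulings of $(-1)$-closures of positive braids correspond to the distinguished
sequences of Deodhar \cite{Deodhar}; see \cite{ACHLLW}. We use the existence part
of this correspondence, which we prove in the form that we need. It attaches to a
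positive braid word a front that has a ruling exactly when some subword multiplies
to the longest permutation $w_0$.

This condition is easy to test. To obtain a hard problem, we couple letters of
different words in pairs, so that only one letter of each pair may be used. A
coupling is realized by an unknot whose two ruling disks have to cross each other.
They can do this at either of the two letters, and doing so takes that crossing
away from the braid. The resulting combinatorial problem resembles the constraint
graphs of Hearn--Demaine \cite{HD}, and it encodes $3$-SAT.

A formula needs about $N$ couplings, and moving them past each other costs about
$N^2$ crossings. To save the logarithms we pass the couplings through a word modeled
on the Bene\v{s} network \cite{Benes}. Halfway through this word, $\frac d2\log_2d$
couplings are held by only $2d$ strands, and we do all long-distance routing at
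that moment. The general strategy of storing $\log d$ bits in each entry of a
permutation is due to Lokshtanov--Marx--Saurabh \cite{LMS}; see also
\cite{CFGKMPS}. The issue here is to store and retrieve the bits with rulings,
which may switch at crossings where we do not want them to.

\subsection{Further results}
The known characterizations of rulings give the following.

\begin{corollary}\label{cor:aug}
Fix $\rho\geq0$ and a field $\mathbb F$. Given the front of a Legendrian knot of
rotation number zero, it is NP-complete to decide whether its Chekanov--Eliashberg
algebra has a $\rho$-graded augmentation to $\mathbb F$. It is also NP-complete to
decide whether the knot has a generating family that is linear at infinity. The
lower bounds of Theorem~\ref{thm:rulings} hold for both problems.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:background} fixes conventions and proves three basic lemmas.
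Section~\ref{sec:networks} encodes formulas by networks of words, and
Section~\ref{sec:fronts} encodes networks by fronts. In Section~\ref{sec:proofs} we
count crossings and prove the results above.

\section{Background on fronts, rulings and words}\label{sec:background}

\subsection{Fronts and normal rulings}
We read a front from left to right, and number the strands on a vertical line from
top to bottom. A front is then a word in three kinds of letters. The left cusp
$l_i$ creates two strands in positions $i$ and $i+1$, the crossing $\sigma_i$
exchanges the strands in these positions, and the right cusp $r_i$ joins them.

A \emph{Maslov potential} assigns an integer to each strand running from cusp to
cusp, so that at every cusp the upper strand has value one more than the lower
strand. The front of a knot has a Maslov potential exactly when the rotation number
is zero, and the potential is then unique up to a constant.

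A \emph{state} on a vertical line is a perfect matching of the positions on that
line. Two matched pairs are \emph{interlaced} if their endpoints alternate from top
to bottom. Otherwise they are nested or disjoint.

\begin{definition}[Normal ruling]\label{dfn:ruling}
A \emph{normal ruling} assigns a state to each gap between consecutive letters,
subject to the following rules.
\begin{enumerate}
\item The two strands at a cusp are matched with each other, and the cusp leaves
the other pairs unchanged.
\item Next to a crossing $\sigma_i$, the positions $i$ and $i+1$ are not matched
with each other. The crossing is either a \emph{pass}, where the state is conjugated
by the transposition $(i\ i+1)$, or a \emph{switch}, where the state is unchanged.
\item At a switch, the pairs containing $i$ and $i+1$ are not interlaced.
\end{enumerate}
The ruling is \emph{$\rho$-graded} if the potentials of the two strands at each
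switch are congruent modulo $\rho$. For $\rho=0$ this means that they are equal.
\end{definition}

Thus the two strands keep their partners at a pass, and exchange partners at a
switch. From now on ``ruling'' means normal ruling, with no condition on the grading
unless one is stated. We also speak of rulings of a part of a front, starting from
a given state. Rules (1)--(3) are invariant under horizontal and vertical
reflection.

\begin{theorem}[Rutherford \cite{Rutherford}]\label{thm:rutherford}
Let $D$ be the front of a Legendrian knot $K$, and normalize $P_K$ and $F_K$ as in
\cite{Rutherford}. Then $D$ has a $2$-graded ruling if and only if
$\deg_aP_K=-\tb(K)-1$, and $D$ has a ruling if and only if $\deg_aF_K=-\tb(K)-1$.
\end{theorem}

\begin{lemma}\label{lma:power}
Suppose that the strands in positions $i$ and $i+1$ have the same potential and are
not matched with each other. For $k\geq2$, the word $\sigma_i^k$ has a $0$-graded
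ruling that preserves the state, and one that conjugates it by $(i\ i+1)$.
\end{lemma}
\begin{proof}
Exactly one of these two states allows a switch at $\sigma_i$. Use the first
crossing to reach or to remain in that state, and switch at the next $k-2$
crossings. The last crossing can then lead to either state.
\end{proof}

\subsection{Sliding blocks}
A \emph{block} is a set of consecutive strands. It is \emph{closed} in a state if
its strands are matched among themselves. When we apply a word to a block, we number
positions from the top of the block.

\begin{definition}[Slide]
Let $A$ be a block directly above a block $B$. To \emph{slide $A$ past $B$}, take
the strands of $B$ one at a time, starting from the top, and move each upward across
all of $A$. If $A$ is directly below $B$, we use the vertical reflection of this
word.
\end{definition}

\begin{lemma}\label{lma:slide}
Suppose that $A$ slides past $B$.
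\begin{enumerate}
\item If $A$ is closed initially, the slide has exactly one ruling, and this ruling
has no switches.
\item If a strand of $A$ is initially matched with a strand of $B$, the slide has no
ruling.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $A$ is above $B$. Fix a ruling, let $y$ be the top strand of $B$,
and put $B'=B\setminus\{y\}$. We first show that from the beginning to the end of
its motion across $A$, the strand $y$ is never matched with a strand of $A$.

Suppose that the partner of $y$ is a strand of $A$ above $y$. Let $x$ be the next
strand that $y$ crosses. It is not the partner of $y$, so it lies between $y$ and
that partner. At a pass, $y$ keeps its partner. At a switch the two pairs must be
nested, so the partner that $y$ takes from $x$ is again a strand of $A$ above $y$.
The property therefore persists until $y$ is above all of $A$, which is absurd. If
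the partner is a strand of $A$ below $y$, we apply the same argument from right to
left.

(1) At the first switch, $y$ would receive a partner in $A$. So $y$ crosses $A$
without switches, and $A$ stays closed. The same then holds for each later strand of
$B$. Passing at every crossing is allowed, because no strand of $A$ is matched with
a strand of $B$.

(2) Suppose that $y$ receives a partner $p\in B'$ from $x\in A$ at a switch. Just
before the switch, $y$ lies between $x$ and $p$, so the old partner of $y$ lies
between $y$ and $p$. It is not in $A$, and hence it is in $B'$. Thus $y$ can end its
motion matched into $B'$ only if it began so. The number of strands of $A\cup\{y\}$
matched into $B'$ is constant, so the number of strands of $A$ matched into $B'$ does
not decrease. Also, $y$ is not matched with $A$ initially. It follows that the number
of pairs between $A$ and the part of $B$ still below $A$ never decreases. This number
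is zero at the end, so it was zero at the start.
\end{proof}

\subsection{Complete words}
We view $\pi\in S_d$ as the list $(\pi(1),\dots,\pi(d))$. Right multiplication by
$s_i=(i\ i+1)$ exchanges the entries in positions $i$ and $i+1$. Let
$w_0=(d,\dots,1)$. The \emph{product} of a word $\sigma_{i_1}\cdots\sigma_{i_r}$ is
$s_{i_1}\cdots s_{i_r}$.

\begin{definition}[Complete word]
A word in $\sigma_1,\dots,\sigma_{d-1}$ is called a word of \emph{rank} $d$. It is
\emph{complete} if some subword, not necessarily consecutive, has product $w_0$.
\end{definition}

\begin{lemma}\label{lma:distinguished}
If $\sigma_{i_1}\cdots\sigma_{i_r}$ is complete, there are permutations
$\pi_0=\id,\pi_1,\dots,\pi_r=w_0$ such that for each $j$, either
$\pi_j=\pi_{j-1}s_{i_j}$, or $\pi_j=\pi_{j-1}$ and $\pi_j(i_j)<\pi_j(i_j+1)$.
\end{lemma}
\begin{proof}
Put $\pi_r=w_0$, and let $\pi_{j-1}$ be the smaller of $\pi_j$ and $\pi_js_{i_j}$ in
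the Bruhat order. We only have to show that $\pi_0=\id$. Choose a subword with
product $w_0$, and let $\tau_j$ be the product of its part within the first $j$
letters. By the lifting property \cite[Proposition 2.2.7]{BB}, $u\leq v$ implies
$\min(u,us_i)\leq\min(v,vs_i)$. Descending induction gives $\pi_j\leq\tau_j$ for all
$j$, and $\tau_0=\id$.
\end{proof}

\section{Networks of words}\label{sec:networks}

\subsection{Variables and clauses}

\begin{definition}[Network]
A \emph{network} is a finite collection of complete words, possibly of different
ranks, together with disjoint pairs of letters called \emph{couplings}. The two
letters of a coupling lie in different words and are called its \emph{ports}. All
other letters are \emph{ordinary}. The network is \emph{solvable} if one can delete
exactly one port of each coupling so that all words remain complete. It is
\emph{connected} if the couplings join the words into a connected graph.
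\end{definition}

A \emph{clause word} is a word $\sigma_1^k$ of rank $2$, with $1\leq k\leq3$, all of
whose letters are ports. It remains complete exactly when at least one port is kept.
The \emph{variable word} is the word of rank $4$
\[
\sigma_1\,\sigma_2^{[y]}\,\sigma_3\,\sigma_2^{[x]}\,\sigma_3\,\sigma_2^{[z]}\,
\sigma_1\,\sigma_2,
\]
where the superscripts name its three ports.

\begin{lemma}\label{lma:variable}
The variable word remains complete if and only if $x$ is kept, or both $y$ and $z$
are kept.
\end{lemma}
\begin{proof}
A subword with product $w_0$ moves an entry from position $1$ to position $4$. So it
contains $\sigma_1,\sigma_2,\sigma_3$ in this order, and it uses $x$ or $y$. It also
contains $\sigma_3,\sigma_2,\sigma_1$ in this order, so it uses $x$ or $z$. For the
converse, note that $s_1s_3s_2s_3s_1s_2=s_1s_2s_3s_2s_1s_2=w_0$.
\end{proof}

\subsection{Bene\v{s} words}
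\begin{notation}
Let $d=2e\geq2$ be a power of two. For a word $\beta$, write $\overline\beta$ for
the reversed word, and $\beta^+$ for the word with all indices increased by $e$. Put
\[
Q_d=\sigma_1\sigma_3\cdots\sigma_{d-1},\qquad
T_d=L_1L_2\cdots L_{e-1},\qquad
L_j=\sigma_{e-j+1}\sigma_{e-j+3}\cdots\sigma_{e+j-1}.
\]
\end{notation}

The word $T_d$ is the perfect shuffle. For $1\leq i\leq e$ it moves the entry in
position $i$ to position $2i-1$, and the entry in position $e+i$ to position $2i$.
No subword moves these entries further. Indeed, each layer $L_j$ moves an entry by at
most one step, position $i$ is untouched by the layers with $j\leq e-i$, and position
$e+i$ is untouched by those with $j<i$. So every subword of $T_d$ moves
\begin{equation}\label{eq:reach}
\text{position $i$ to a position $\leq 2i-1$},\qquad
\text{position $e+i$ to a position $\geq 2i$}.
\end{equation}

\begin{definition}[Bene\v{s} word]
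Let $R_1$ be the empty word, and put $R_d=R_eR_e^+T_dQ_d$. The \emph{Bene\v{s} word}
of rank $d$ is
\[
B_d=\overline{R_d}\,R_d
=\overline{Q_d}\;\overline{T_d}\;
\bigl(\overline{R_e^+}\;\overline{R_e}\,R_e\,R_e^+\bigr)\,T_d\,Q_d .
\]
The middle factor consists of a copy of $B_e$ acting on the first $e$ positions and
a copy acting on the last $e$ positions. For $i+i'=e+1$, the letter $\sigma_{2i-1}$
of $\overline{Q_d}$ and the letter $\sigma_{2i'-1}$ of $Q_d$ are called \emph{twins}.
Twins in either copy of $B_e$ are also twins in $B_d$.
\end{definition}

The word $B_d$ has length $O(d^2)$. It has $\ell=\frac d2\log_2d$ pairs of twins,
each with a \emph{left twin} in $\overline{R_d}$ and a \emph{right twin} in $R_d$.

\begin{lemma}\label{lma:benes}
Delete any set of twin letters from $B_d$. The result is complete if and only if at
least one letter of every pair of twins is kept.
\end{lemma}
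\begin{proof}
We use induction on $d$, the case of the empty word $B_1$ being trivial.

Suppose that a letter of every pair is kept. In each copy of $B_e$ choose a subword
that reverses its $e$ positions, and take all letters of $\overline{T_d}$ and $T_d$.
For $i+i'=e+1$, this moves positions $2i-1$ and $2i$ to positions $2i'-1$ and $2i'$,
respectively. Adding exactly one letter from each of the $e$ outer pairs of twins
gives the product $w_0$.

Conversely, take a subword with product $w_0$. Consider the entry that enters the
middle factor in position $i\leq e$, and suppose that it leaves in position $i'$. Let
$p$ and $p'$ be its positions at the start and at the end of the whole word, so that
$p+p'=2e+1$. By \eqref{eq:reach} we have $p\leq2i$, with equality only if the letter
$\sigma_{2i-1}$ of $\overline{Q_d}$ is used. Likewise $p'\leq2i'$, with equality only
if the letter $\sigma_{2i'-1}$ of $Q_d$ is used. Hence $i+i'\geq e+1$ for every $i$.
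Since $i\mapsto i'$ permutes $\{1,\dots,e\}$, we get $i+i'=e+1$ for every $i$. Then
$p+p'=2i+2i'-1$, so one of the two twins is used.

If an entry enters the middle factor in position $e+i$ and leaves in position $e+i'$,
then \eqref{eq:reach} gives $p\geq2i-1$ and $p'\geq2i'-1$. So $i+i'\leq e+1$, and
again equality holds for every $i$. Our subword therefore has the longest permutation
as its product in both copies of $B_e$, and the induction hypothesis applies to them.
\end{proof}

\subsection{The network of a formula}\label{sec:formula}
Let $\varphi$ be a $3$-CNF formula with $N$ clauses, in which the variables
$v_1,\dots,v_n$ occur. We first put it in a normal form, following Tovey
\cite{Tovey}.

Add clauses $v_j\vee v_{j+1}\vee t_j$ with new variables $t_j$, so that the incidence
graph of variables and clauses is connected. If a variable has $k$ occurrences,
replace them by distinct variables $u_1,\dots,u_k$, and add the clauses
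$\neg u_j\vee u_{j+1}$ with indices modulo $k$. Every variable now occurs three times
and with both signs. After negating some variables, each has one negative occurrence
and two positive ones. These steps preserve satisfiability and keep the incidence
graph connected. The total number $m$ of occurrences satisfies $m=\Theta(N)$.

Fix a power of two $d\geq2$, and partition the occurrences into nonempty
\emph{batches} of size at most $\ell$. The network $\mathcal N_\varphi$ has the
following words.
\begin{itemize}
\item A variable word for each variable. Its port $x$ belongs to the negative
occurrence, and its ports $y$ and $z$ belong to the positive occurrences.
\item A clause word for each clause, with one port for each occurrence in the clause.
\item A copy of $B_d$ for each batch, in which each occurrence of the batch is
assigned its own pair of twins. Unassigned twins are ordinary letters.
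\end{itemize}
Each occurrence gives two couplings. One joins its variable port to its left twin,
and the other joins its right twin to its clause port. The network is connected.

\begin{proposition}\label{prop:formula}
The network $\mathcal N_\varphi$ is solvable if and only if $\varphi$ is satisfiable.
\end{proposition}
\begin{proof}
Take a satisfying assignment. For each occurrence of a true literal, delete the
variable port and the right twin. For each occurrence of a false literal, delete the
left twin and the clause port. Every clause word keeps a port, and the other words
remain complete by Lemmas~\ref{lma:variable} and~\ref{lma:benes}.

Conversely, take a solution of the network, and declare a variable true if its port
$x$ is kept. Every clause has an occurrence whose clause port is kept. Its right twin
is deleted, so its left twin is kept by Lemma~\ref{lma:benes}, and so its variable
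port is deleted. If that port is $x$, the variable is false. If it is $y$ or $z$, the
variable is true by Lemma~\ref{lma:variable}. In both cases the literal is true.
\end{proof}

\section{From networks to fronts}\label{sec:fronts}

\subsection{Registers}
\begin{definition}[Register]
A \emph{register} of rank $d$ consists of $d$ \emph{upper strands} of potential $1$
above $d$ \emph{lower strands} of potential $0$. Label the lower strands $1,\dots,d$
from bottom to top. The register is in \emph{state} $\pi\in S_d$ if, for every $i$,
the $i$th upper strand from the top is matched with the lower strand labeled
$\pi(i)$.
\end{definition}

We \emph{create} a register with the word $l_1l_2\cdots l_d$, which puts it in state
$\id$. In state $\pi$, the pairs of the upper strands $i$ and $i+1$ are nested if
$\pi(i)<\pi(i+1)$, and interlaced otherwise. So a crossing $\sigma_i$ of upper
strands allows exactly the transitions
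\begin{equation}\label{eq:transitions}
\pi\longmapsto\pi s_i,\qquad\text{and}\qquad
\pi\longmapsto\pi\ \text{ if }\pi(i)<\pi(i+1).
\end{equation}
Both are $0$-graded. We \emph{remove} a register with the word $C_d$, where $C_1=r_1$
and $C_d=\sigma_d\sigma_{d-1}\cdots\sigma_2\,r_1\,C_{d-1}$.

\begin{lemma}\label{lma:remove}
Starting from state $\pi$, the word $C_d$ has a ruling if and only if $\pi=w_0$. That
ruling has no switches.
\end{lemma}
\begin{proof}
The first $d-1$ crossings move the lower strand labeled $d$ up to position $2$. Its
partner is above it, while each strand that it meets has its partner below. So the
two strands are either matched, which is forbidden, or lie in interlaced pairs, which
forces a pass. Hence the ruling continues past $r_1$ exactly when $\pi(1)=d$. What
remains is a register in state $(\pi(2),\dots,\pi(d))$, and we use induction.
\end{proof}

\subsection{Wires and ports}
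\begin{definition}[Wire]
A \emph{wire} is a block of four strands with potentials $2,1,1,0$ from top to
bottom. We name two of its closed states:
\[
\sU=\bigl\{\{1,2\},\{3,4\}\bigr\},\qquad \sX=\bigl\{\{1,3\},\{2,4\}\bigr\}.
\]
\end{definition}

We create a wire with $l_1l_3$, which puts it in state $\sU$. We remove it with
$\sigma_1r_2r_1$, which is compatible with the potentials. This word has no ruling
starting from $\sU$, and it has a ruling without switches starting from $\sX$.

\begin{definition}[Port tangle]
Suppose that a wire lies between the upper strands $i$ and $i+1$ of a register. These
two strands and the wire form a block of six strands. The \emph{port tangle} applies
to this block the word
\begin{equation}\label{eq:port}
\sigma_1\sigma_5\cdot\sigma_2^2\sigma_4^2\cdot\sigma_3\cdot\sigma_2^2\sigma_4^2\cdot
\sigma_1\sigma_5,
\end{equation}
and then slides the wire down past all strands of the register that lie below it.
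\end{definition}

\begin{lemma}\label{lma:port}
Suppose that a port tangle starts with the register in state $\pi$ and the wire
closed.
\begin{enumerate}
\item Every ruling ends with the wire closed and the register in state $\pi$ or
$\pi s_i$.
\item If a ruling takes the wire from $\sU$ to a different state, then it ends with
the register in state $\pi$.
\item If the wire starts in state $\sU$, some $0$-graded ruling takes it to $\sX$ and
leaves the register in state $\pi$.
\item If the wire starts in state $\sU$ or $\sX$, each transition in
\eqref{eq:transitions} is realized by a $0$-graded ruling that preserves the state of
the wire.
\end{enumerate}
These statements remain true if any of the four exponents in \eqref{eq:port} is
increased.
\end{lemma}
\begin{proof}
(1) Throughout \eqref{eq:port}, exactly two of the six positions are matched outside
the block. Their partners are the lower strands labeled $\pi(i)$ and $\pi(i+1)$. The
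wire then slides past all lower strands. By Lemma~\ref{lma:slide}(2), the two
positions must be $1$ and $6$ at the end of \eqref{eq:port}. So the wire is closed at
that point, and the slide changes no partners by Lemma~\ref{lma:slide}(1).

(2) Initially $\{2,3\}$ and $\{4,5\}$ are matched pairs of the block. If the first
$\sigma_1$ were a switch, the first $\sigma_2$ would cross two matched strands. If the
first $\sigma_5$ were a switch, the same would happen at the first $\sigma_4$. So both
are passes.

Now none of the positions $2,3,4,5$ is matched with another of them. Record the state
by listing their partners. Write $a$ and $b$ for the two lower strands, $u$ for
position $1$, and $v$ for position $6$. The list is $(a,u,v,b)$. Each of the middle
crossings either exchanges two adjacent entries or does nothing. Since $\sigma_3$
occurs once, at most one entry moves from the first half of the list to the second.

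Just before the final $\sigma_1\sigma_5$, positions $1$ and $6$ are matched inside the
block. Afterwards they are matched with $a$ and $b$ in some order, by the proof of
(1). So both crossings are passes, and the list just before them is one of
\[
(a,u,v,b),\qquad (a,v,u,b),\qquad (b,u,v,a),\qquad (b,v,u,a).
\]
The last is impossible, because both $a$ and $u$ would have moved to the second half.
The other three give the final states $(\sU,\pi)$, $(\sX,\pi)$ and $(\sU,\pi s_i)$.

(3) and (4). Pass at the four crossings $\sigma_1$ and $\sigma_5$, and throughout the
slide. All other crossings involve two strands of potential $1$. By
Lemma~\ref{lma:power}, each power of $\sigma_2$ or $\sigma_4$ can exchange its two
entries or not, as we choose. For (3), make no exchange at these powers and pass at
$\sigma_3$. For (4), the list starts as $(a,x,y,b)$ with $\{x,y\}=\{u,v\}$. Use the
first two powers to reach $(x,a,b,y)$. At $\sigma_3$ we may pass, and we may switch if
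$\pi(i)<\pi(i+1)$. Then use the last two powers to return $x$ and $y$ to the middle.

None of these arguments depends on the exponents, provided that they are at least
two.
\end{proof}

\subsection{The front of a network}\label{sec:assembly}
Let $\mathcal N$ be a network. We build a front in steps. Between steps, the strands
form a vertical stack of registers and wires. Each word of $\mathcal N$ has its own
register, which is created before its letters are read and removed afterwards. The
letters of a word are read from left to right, as follows.
\begin{itemize}
\item An ordinary letter $\sigma_i$ becomes a crossing of the upper strands $i$ and
$i+1$.
\item Suppose that $\sigma_i$ is a port. If it is the first port of its coupling to be
read, create a wire for the coupling directly below the register. In either case,
slide the wire of the coupling to the gap between the upper strands $i$ and $i+1$, and
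apply the port tangle. If this was the second port of the coupling, remove the wire.
\end{itemize}
The steps for different words may be interleaved in any order. Between steps we may
also slide a register past an adjacent register. We call any front obtained in this
way a \emph{front of $\mathcal N$}. The potentials of the registers and wires give it
a Maslov potential.

\begin{proposition}\label{prop:front}
Let $D$ be a front of $\mathcal N$. If $\mathcal N$ is solvable, then $D$ has a
$0$-graded ruling. If $D$ has a ruling, then $\mathcal N$ is solvable.
\end{proposition}
\begin{proof}
Take a solution of $\mathcal N$. Apply Lemma~\ref{lma:distinguished} to each word
after the deletions. This gives transitions \eqref{eq:transitions} that take its
register from $\id$ to $w_0$. Realize them directly at the ordinary letters, and by
Lemma~\ref{lma:port}(4) at the kept ports. At the deleted ports use
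Lemma~\ref{lma:port}(3). This is possible because each wire meets exactly one deleted
port, so it is in state $\sU$ before that port and in state $\sX$ after it. All slides
can be ruled by Lemma~\ref{lma:slide}(1), and all wires and registers can be removed.
The resulting ruling is $0$-graded.

Conversely, take any ruling of $D$. By induction on the steps, using
Lemmas~\ref{lma:slide}(1) and~\ref{lma:port}(1), between steps every wire is closed
and every register is in the state of some permutation. Each letter $\sigma_i$ either
preserves this permutation or multiplies it by $s_i$, and no other step changes it. A
wire is created in state $\sU$ and cannot be removed in that state. So at one of its
two ports it goes from $\sU$ to a different state. Delete that port. By
Lemma~\ref{lma:port}(2), no register changes its state at a deleted port. By
Lemma~\ref{lma:remove}, every register ends in state $w_0$. Hence every word remains
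complete.
\end{proof}

\subsection{From links to knots}
\begin{lemma}\label{lma:knot}
Let $D$ be a front of a connected network. By adding fewer crossings than $D$ has
cusps, one can turn $D$ into the front of a knot that has a Maslov potential and for
which Proposition~\ref{prop:front} still holds. This takes polynomial time and does
not change the width.
\end{lemma}
\begin{proof}
Call a crossing \emph{adjustable} if it is an ordinary letter, or if it belongs to one
of the four powers in \eqref{eq:port}. Its two strands have the same potential, so
replacing it by two consecutive crossings preserves the Maslov potential. It also
preserves Proposition~\ref{prop:front}. Indeed, doubling an ordinary letter does not
change the set of products of subwords, and Lemma~\ref{lma:port} allows larger
exponents.

Join two components of $D$ by an edge if they meet at an adjustable crossing. We claim
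that this graph is connected. In a port tangle the strands of the register keep their
order, and the two middle strands of the wire are exchanged. A wire passes through two
port tangles. Its left cusps join strand $1$ to $2$ and strand $3$ to $4$, and its
removal joins $1$ to $3$ and $2$ to $4$. So each wire is a single component.

Every other component contains an upper strand of a register. At an ordinary letter
$\sigma_i$, the upper strands $i$ and $i+1$ meet at an adjustable crossing. At a port
$\sigma_i$, both meet the wire at adjustable crossings. A complete word contains every
$\sigma_i$, so all components of a register and all its wires lie in one connected
piece of the graph. The claim follows because the network is connected.

Doubling a crossing between two different components merges them and leaves the other
components unchanged. The graph stays connected, so we can repeat this until one
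component remains.
\end{proof}

\section{Crossing counts and lower bounds}\label{sec:proofs}

\subsection{Counting crossings}
It remains to choose the batches and the order of the steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varphi$ in the normal form of Section~\ref{sec:formula}, with $m=\Theta(N)$
occurrences. Let $d$ be the least power of two with $d\geq\max(2,m^{1/4})$. Divide the
variables as evenly as possible into $d$ \emph{groups}, and do the same for the
clauses. Each group involves $O(m/d)$ occurrences.

For each variable group and each clause group, divide the occurrences that belong to
both into as few batches as possible. The number $p$ of batches satisfies
$p\leq m/\ell+d^2$. Since $\ell=\frac d2\log_2d$, the registers of all the Bene\v{s}
words together have
\begin{equation}\label{eq:strands}
2dp\leq\frac{4m}{\log_2d}+2d^3=O(m/\log m)
\end{equation}
strands. A single group has $O(m/(d\ell)+d)$ batches. We build a front of
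$\mathcal N_\varphi$ in three phases.
\begin{enumerate}
\item Treat the variable groups one at a time, each below all strands that are already
present. Read the variable words of the group one after another. Then read the half
$\overline{R_d}$ of each of its Bene\v{s} words. This removes all wires of the group,
and leaves only the registers of these Bene\v{s} words.
\item Slide these $p$ registers past each other, at most once for each pair, until
those of each clause group are consecutive.
\item Treat the clause groups one at a time. Read the half $R_d$ of each Bene\v{s}
word of the group. This leaves a consecutive collection of wires. Then read the clause
words of the group one after another, directly below these wires.
\end{enumerate}

In the first and third phases a wire slides only past strands that belong to the
current group. There are $O(m/d+d^2)=O(m^{3/4})$ such strands. The network has $4m$
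ports, so the ports contribute $O(m^{7/4})$ crossings. The ordinary letters and the
removal of registers contribute $O(m+pd^2)=O(m^{5/4})$ crossings. By
\eqref{eq:strands}, the second phase contributes $O(m^2/\log^2m)$ crossings. There are
$O(m+dp)=O(m)$ cusps, and the width is $O(m/\log m)$.

Let $D_\varphi$ be the result of applying Lemma~\ref{lma:knot} to this front. It is
the front of a knot, and its rotation number is zero because it has a Maslov
potential. Only $O(m)$ crossings were added, so (3) holds. Statements (1) and (2)
follow from Propositions~\ref{prop:formula} and~\ref{prop:front}. Every part of the
construction takes polynomial time.
\end{proof}

\subsection{Lower bounds}
We use the following consequence of the sparsification lemma of
Impagliazzo--Paturi--Zane \cite{IPZ}: if ETH holds, then satisfiability of $3$-CNF
formulas with $N$ clauses cannot be decided in time $2^{o(N)}$.

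\begin{proof}[Proof of Theorem~\ref{thm:rulings}]
A ruling is determined by its set of switches, and can be checked in one sweep. So the
problem is in NP. By Theorem~\ref{thm:main}, the front $D_\varphi$ has a $\rho$-graded
ruling if and only if $\varphi$ is satisfiable, which proves NP-hardness. For
$D_\varphi$ we have $c=O(N^2/\log^2N)$ and $w=O(N/\log N)$. Hence
\[
\sqrt c\,\log c=O(N)\qquad\text{and}\qquad w\log w=O(N).
\]
An algorithm with either of the stated running times would therefore decide
satisfiability in time $2^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomials}]
Let $K$ be the Legendrian knot with front $D_\varphi$. Smoothing the cusps gives a
diagram of $K$ with $c=O(N^2/\log^2N)$ crossings. By the planar separator theorem
\cite{LT}, its treewidth is $k=O(\sqrt c)=O(N/\log N)$. The number $\tb(K)$ is the
writhe of $D_\varphi$ minus its number of right cusps, so it can be computed in
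polynomial time. By Theorems~\ref{thm:main} and~\ref{thm:rutherford},
\[
\varphi\text{ is satisfiable}
\iff\deg_aP_K=-\tb(K)-1
\iff\deg_aF_K=-\tb(K)-1 .
\]
This proves NP-hardness. The lower bounds follow because $\sqrt c\,\log c$ and
$k\log k$ are both $O(N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aug}]
A knot of rotation number zero has a $\rho$-graded augmentation to $\mathbb F$ if and
only if its front has a $\rho$-graded ruling. This is proved in
\cite{Fuchs,FI,Sabloff} for $\mathbb F=\mathbb F_2$, and in \cite{Leverson} for every
field. The knot has a generating family that is linear at infinity if and only if its
front has a $0$-graded ruling \cite{CP,FR}. Now apply Theorem~\ref{thm:rulings}.
\end{proof}

\end{document}
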